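\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\def\cH{{\cal H}}\def\cM{{\cal M}}\def\cN{{\cal N}}\def\cV{{\cal V}}\def\cE{{\cal E}}
\def\gA{\mathfrak A}\def\br{{\mathbb R}}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\D{\Delta}\def\eps{\varepsilon}
\def\f{\varphi}\def\o{\omega}\def\O{\Omega}\def\Sp{\mathrm{Sp}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{\huge Dynamical Stability\\ and Thermal Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary state is dynamically stable, in the sense of Haag, Kastler and Trych-Pohlmeyer, if every weak inner perturbation of the dynamics has a stationary state close to it in norm. The known derivations of the KMS condition from stability require commutators to be integrable in time. We remove this hypothesis. A state which is ergodic under an asymptotically abelian symmetry, such as space translations, is stable if and only if it is a KMS state, or a gapped ground or ceiling state which is tracial on its support. A state which has a separating vector and is ergodic in time is stable if and only if it is a KMS state; here no asymptotic abelianness is needed.

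In both cases there is a sharp alternative: if the state is not in equilibrium, a generic perturbation leaves no stationary state in its whole folium. This applies to every translation invariant quantum spin system with finite range interaction, and to ergodic reservoirs at different temperatures. The proof bounds the linear response by a category argument and compares it with the modular operator through the Pisier-Haagerup inequality.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}
In this paper we shall ask which stationary states of an infinite quantum system survive small perturbations of the dynamics. The expected answer is that only equilibrium states do. Our main result proves this for the states describing homogeneous phases, with no assumption on the decay of commutators or of correlations in time.

{\it Stability and the KMS condition.}
Let $\gA$ be a C$^*$-algebra and $\a$ a one-parameter automorphism group with generator $\d$. For $V=V^*\in\gA$, let $\a^V$ be the group generated by $\d+i[V,\cdot\,]$. An $\a$-invariant state $\o$ is {\it stable} if, for each such $V$, there are $\a^{\lambda V}$-invariant states $\o_\lambda$ with
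\begin{equation}\label{stable}
\|\o_\lambda-\o\|\to0\quad\text{as}\quad\lambda\to0 .
\end{equation}
KMS states are stable by Araki's perturbation theory \cite{A}. Haag, Kastler and Trych-Pohlmeyer \cite{HKT} proposed to found equilibrium statistical mechanics on the converse. They showed that a stable state with good clustering in time is a KMS state or has one-sided energy spectrum, provided that
\begin{equation}\label{L1}
\int_{-\infty}^{\infty}\|[A,\a_t(B)]\|\,dt<\infty
\end{equation}
for $A,B$ in a dense $^*$-subalgebra. The theory was developed further in \cite{HT}, and by Bratteli, Kishimoto and Robinson \cite{BKR}, who weakened the clustering assumptions; see \cite[Sect.~5.4.2]{BR} and \cite[Sect.~V.3]{Haag}.

Condition (\ref{L1}) is the well-known weak point of this approach. It can be checked for free Fermi gases and related models, it fails for the Ising dynamics, and we know of no non-integrable translation invariant spin system for which it has been proved. The passivity of Pusz and Woronowicz \cite{PW} characterizes equilibrium without (\ref{L1}), but it is a different principle, concerning work rather than stability. To our knowledge, whether stability leads to the KMS condition in the absence of (\ref{L1}) has remained open.

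{\it The result.}
Some infiniteness assumption is necessary, because in a finite system every function of the Hamiltonian gives a stable state. We shall assume either that $\o$ is {\it homogeneous}, as is any ergodic translation invariant stationary state of a translation invariant lattice system, or that $\o$ has a separating GNS vector and is {\it ergodic} in time.

In both cases Theorem \ref{main} states that the stable states are exactly the equilibrium states. At zero temperature equilibrium has to include a spectral gap. Moreover, if $\o$ is not an equilibrium state, then for all $V$ outside a meager set $\a^V$ has no invariant state which is normal with respect to $\o$.

One difference from the earlier theorems should be kept in mind. Under (\ref{L1}) it suffices to test stability on a dense subalgebra. We require (\ref{stable}) for all $V\in\gA$, or else a weak form of stability under strictly local perturbations which is uniform in their support. Remark \ref{example} shows that (\ref{stable}) for strictly local $V$ alone is not sufficient in our generality.

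{\it The boundedness property.}
Our method comes from the work of Guido and Longo \cite{GL} on energy bounds. With $K$ the generator of the dynamics in the GNS representation, they deduce from a domain condition that $X\mapsto e^{-\b K}X\O$ is a bounded map. When its norm is one, the Pisier-Haagerup inequality turns the bound into $e^{-2\b K}\le1+\D$, with $\D$ the modular operator, and the same inequality for all tensor powers leads to the KMS condition.

We shall take these three steps with the linear response in place of $e^{-\b K}$. Stability and Baire's theorem show that, for a suitable large time $T$, the response to all perturbations is uniformly small. The Pisier-Haagerup inequality then gives
\begin{equation}\label{key}
|1-\D|\le\tfrac15\,(1+T^2K^2)^{1/2}\,(1+\D).
\end{equation}
Thus excitations of small energy have bounded modular energy. Once this is known for all tensor powers, the two energies must be proportional.

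Three further ingredients are borrowed. The infinitesimal invariance of the perturbed state is also the starting point of \cite{HKT}. The use of category is in the spirit of Simon's results on the generic absence of point spectrum \cite{S}. In the ergodic case we use the matrix argument by which Connes proved the invariance of his spectrum \cite{C}.

Section 1 derives the boundedness property and its consequences, first for homogeneous and then for ergodic states. Section 2 contains the characterization of equilibrium and its applications to spin systems and to coupled reservoirs.

\section{Stable states and the boundedness property}
Throughout, $\gA$ is a separable unital C$^*$-algebra, $\a$ is pointwise norm continuous and $\o$ is an $\a$-invariant state. We denote by $(\cH,\pi,\O)$ its GNS triple, we set $\cM=\pi(\gA)''$, and we define $K$ by $e^{itK}\pi(A)\O=\pi(\a_t(A))\O$. The symbol $\pi$ will mostly be omitted. A state is {\it normal} if it extends normally to $\cM$.

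Recall from \cite[Sect.~5.4.1]{BR} that $\a^V_t$ differs from $\a_t$ by an inner automorphism of $\gA$, that it is implemented on $\cM$ by $e^{it(K+V)}$, and that $\|\a_t^V-\a_t^W\|\le2|t|\,\|V-W\|$.

\subsection{General properties}
Let $E\in\cM$ be the support of $\o$, namely the projection onto $\overline{\cM'\O}$. We define $\D$ to be the modular operator of $(E\cM E,\O)$ on $E\cH$, and to be zero on $(1-E)\cH$. By modular theory $K$ commutes with $E$ and $\D$, and on $E\cH$ the modular conjugation changes the signs of both $K$ and $\log\D$.

We shall call $\o$ an {\it equilibrium state} if one of the following holds:
\begin{itemize}
\item[$(a)$] $\o$ is a KMS state at some $\b\in\br$, namely $E=1$ and $\D=e^{-\b K}$;
\item[$(b)$] $KE=0$, $\o$ is a trace on $E\cM E$, and for some $\mu>0$ either $K\ge\mu(1-E)$ or $-K\ge\mu(1-E)$.
\end{itemize}
For a pure state, $(b)$ says that $\o$ is a ground or ceiling state with a spectral gap above, respectively below, a simple eigenvalue.

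Our weakest notion of stability will be that the set
\[
\cV=\{V\in\gA_{sa}:\ \a^V\text{ has a normal invariant state}\}
\]
is not meager in the real Banach space $\gA_{sa}$ of selfadjoint elements.

\begin{Lemma}\label{normal}
If $\a^V$ has an invariant state $\psi$ which is not disjoint from $\o$, in particular if $\|\psi-\o\|<2$, then $V\in\cV$. If $\o$ is stable, then $\cV$ is not meager.
\end{Lemma}
\begin{proof}
The central support $z\in\gA^{**}$ of $\pi$ is fixed by $\a$ and by inner automorphisms, hence by $\a^V$. So $\psi(z\,\cdot)$ is a normal invariant positive functional. It vanishes only if $\psi$ and $\o$ are disjoint, and then $\|\psi-\o\|=2$. If $\o$ is stable, it follows that $\gA_{sa}=\bigcup_n n\cV$, and Baire's theorem applies.
\end{proof}

\begin{Prop}\label{baire}
Assume that $\cV$ is not meager and let $\eps>0$. There exist $V_0\in\cV$, a normal $\a^{V_0}$-invariant state $\psi$ and $C>0$ such that, with $\d_0=\d+i[V_0,\cdot\,]$,
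\begin{equation}\label{comm}
|\psi([A,Y])|\le\|A\|\,\big(\eps\|Y\|+C\|\d_0(Y)\|\big),\qquad A\in\gA,\ Y\in D(\d).
\end{equation}
\end{Prop}
\begin{proof}
As $\cM_*$ is separable, the normal states are covered by countably many sets $S_j$ of diameter at most $\eps/4$. Let $\cV_j$ be the set of those $V$ for which $\a^V$ has an invariant state in $S_j$. Then $\cV=\bigcup_j\cV_j$, so some $\overline{\cV_j}$ has an interior point. It therefore contains a closed ball of radius $r>0$ centered at a point $V_0\in\cV_j$. Choose an $\a^{V_0}$-invariant $\psi\in S_j$.

Let $V_0+W\in\cV_j$ and let $\psi'\in S_j$ be invariant under $\a^{V_0+W}$. Then $\psi'(\d_0(Y)+i[W,Y])=0$. Since $\|\psi-\psi'\|\le\eps/4$, we get
\[
|\psi([W,Y])|\le\|\d_0(Y)\|+\tfrac{\eps}{2}\|W\|\,\|Y\| .
\]
By continuity this holds for every selfadjoint $W$ with $\|W\|=r$. Rescaling, and splitting $A$ into real and imaginary parts, we obtain (\ref{comm}) with $C=2/r$.
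\end{proof}

Given a flow $\gamma$, a $\gamma$-invariant state $\psi$ and $T>0$, we define the {\it response form}
\[
B_T(A,X)=\psi([A,X_T]),\qquad X_T=\frac1T\int_0^\infty e^{-t/T}\gamma_t(X)\,dt .
\]
Up to a phase, this is Kubo's first order response of $X$ to the perturbation $A/T$, switched on over a time $T$. If $\psi$ is normal and $\gamma$ extends to $\cM$, then $B_T$ extends to a separately normal form on $\cM\times\cM$. By Kaplansky's density theorem the extension has the same norm.

\begin{Lemma}\label{small}
If $\psi$ satisfies $(\ref{comm})$, with $\d_0$ the generator of $\gamma$, then $\|B_T\|\le2\eps$ for $T=2C/\eps$.
\end{Lemma}
\begin{proof}
Take $Y=X_T$. Then $\|Y\|\le\|X\|$ and $\d_0(Y)=(X_T-X)/T$.
\end{proof}

We shall use the Pisier-Haagerup inequality in its bilinear, normal version.

\begin{Thm}\label{PH}{\rm\cite{Pi,H}.}
Let $B$ be a bounded, separately normal bilinear form on a von Neumann algebra $\cN$. There are normal states $\f_1,\dots,\f_4$ of $\cN$ such that, for all $A,X\in\cN$,
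\[
|B(A,X)|\le\|B\|\,\big(\f_1(A^*A)+\f_2(AA^*)\big)^{1/2}\big(\f_3(X^*X)+\f_4(XX^*)\big)^{1/2}.
\]
\end{Thm}

Set $\|X\|_\psi=\psi(X^*X+XX^*)^{1/2}$. We shall say that the response of $\psi$ is {\it dominated} at time $T$ if
\begin{equation}\label{dom}
|B_T(A,X)|\le\tfrac15\,\|A\|_\psi\|X\|_\psi
\end{equation}
for all $A,X$. By the Schwarz inequality, (\ref{dom}) always holds with $1$ in place of $\frac15$. Hence $B_T$ is continuous for $\|\cdot\|_\psi$, and it is enough to check (\ref{dom}) on a weakly dense $^*$-subalgebra.

The next lemma applies to any von Neumann algebra with a cyclic vector and a one-parameter unitary group which fixes this vector and implements automorphisms. We state it in the notation of $(\cM,\O,K)$.

\begin{Lemma}\label{ineq}
If the response of $\o$ is dominated at time $T$, then $(\ref{key})$ holds. In particular, every point $(k,d)$ of the joint spectrum of $(K,\D)$ satisfies
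\begin{equation}\label{window}
|k|\le1/T\ \Longrightarrow\ \tfrac12<d<2 .
\end{equation}
\end{Lemma}
\begin{proof}
For $X,Z\in\cM E$ we have $X^*\O=(EXE)^*\O$, and likewise for $Z$. Therefore
\[
\o(Z^*X)=(X\O,Z\O),\qquad\o(XZ^*)=(\D^{1/2}X\O,\D^{1/2}Z\O).
\]
Moreover $X_T\in\cM E$ and $X_T\O=(1-iTK)^{-1}X\O$. Put $\xi=(1+\D)^{1/2}X\O$ and $\zeta=(1+\D)^{1/2}Z\O$. Then $\|\xi\|=\|X\|_\o$, $\|\zeta\|=\|Z^*\|_\o$ and
\[
B_T(Z^*,X)=\big((1-\D)(1+\D)^{-1}(1-iTK)^{-1}\xi,\,\zeta\big).
\]
The space $\cM E\O=E\cM E\O\oplus(1-E)\cM\O$ is a core for $\D^{1/2}$, so the vectors $\xi$ and $\zeta$ range over a dense set. The operator in the last formula thus has norm at most $1/5$, which is (\ref{key}). If $|k|\le1/T$ we get $|1-d|/(1+d)\le\sqrt2/5<1/3$, whence (\ref{window}).
\end{proof}

\subsection{Complete domination and the KMS condition}
We shall say that $\o$ is {\it homogeneous} if there are automorphisms $\tau_g$, $g\in G$, which commute with $\a$ and preserve $\o$, and a state $m$ of $\ell^\infty(G)$, such that for all $A,B\in\gA$
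\begin{equation}\label{hom}
m_g\,\|[\tau_g(A),B]\|=0,\qquad m_g\,\o(B\tau_g(A))=\o(B)\o(A).
\end{equation}
Here $G$ is any set and $m_g$ denotes $m$ applied in the variable $g$.

The basic example is that of space translations, with $m$ a limit of averages over large boxes; then (\ref{hom}) is asymptotic abelianness together with ergodicity of $\o$. One may also take $\tau=\a$. A weakly clustering state of a system satisfying (\ref{L1}) is thus homogeneous.

\begin{Lemma}\label{means} Let $\o$ be homogeneous.
\begin{itemize}
\item[$(i)$] $m_g\,\f(\tau_g(A))=\o(A)$ for every normal state $\f$ and $A\in\gA$.
\item[$(ii)$] Let $w$ be a product, in a fixed order, of the $2n$ elements $\tau_{g_i}(A_i)$, $\tau_{g_i}(X_i)$, where for each $i$ the former stands to the left of the latter. Then $m_{g_1}\cdots m_{g_n}\o(w)=\prod_i\o(A_iX_i)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By (\ref{hom}), $(i)$ holds for the states $\o(B^*\cdot B)$, whose convex combinations are norm dense in the normal states.

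For $(ii)$, fix $g_1,\dots,g_{n-1}$ and move the two factors with index $n$ to the right end of $w$, keeping their order. The norm of the error has mean zero in $g_n$. Hence $m_{g_n}\o(w)=\o(w')\o(A_nX_n)$, where $w'$ is the product of the remaining factors, and we conclude by induction.
\end{proof}

\begin{Prop}\label{complete}
Let $\o$ be homogeneous and $\cV$ not meager. There is $T>0$ such that, for every $n$, the response of $\o^{\otimes n}$ with respect to $\a^{\otimes n}$ is dominated at time $T$.
\end{Prop}
\begin{proof}
Take $V_0,\psi,C$ from Proposition \ref{baire} with $\eps=1/10$, and apply (\ref{comm}) to $\tau_g(A)$ and $\tau_g(Y)$. We have
\[
\|\d_0(\tau_g(Y))\|\le\|\d(Y)\|+\|[V_0,\tau_g(Y)]\| .
\]
Taking the mean and using Lemma \ref{means}$(i)$, we find
\[
|\o([A,Y])|\le\|A\|\,\big(\eps\|Y\|+C\|\d(Y)\|\big).
\]
By Lemma \ref{small}, the response form of $\o$ with respect to $\a$ has norm at most $1/5$ for $T=2C/\eps$.

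Now apply Theorem \ref{PH} to this form on $\cM$, and evaluate the inequality at $\tau_g(A),\tau_g(X)$, with $A,X\in\gA$. The left side does not depend on $g$. By the Schwarz inequality for $m$ and Lemma \ref{means}$(i)$, taking the mean replaces each $\f_i$ with $\o$. This is (\ref{dom}) for $n=1$.

For general $n$ and $\mathbf g=(g_1,\dots,g_n)$, define a linear map from the algebraic tensor power of $\gA$ to $\gA$ by
\[
j_{\mathbf g}(A_1\otimes\cdots\otimes A_n)=\tau_{g_1}(A_1)\cdots\tau_{g_n}(A_n),
\]
and set $\mathbf m=m_{g_1}\cdots m_{g_n}$. The map $j_{\mathbf g}$ intertwines $\a^{\otimes n}$ with $\a$. Lemma \ref{means}$(ii)$ gives
\[
\mathbf m\,\|j_{\mathbf g}(A)\|_\o^2=\|A\|_{\o^{\otimes n}}^2,\qquad
\mathbf m\,\o\big([j_{\mathbf g}(A),\a_t(j_{\mathbf g}(X))]\big)=\o^{\otimes n}\big([A,\a_t^{\otimes n}(X)]\big).
\]
The functions of $t$ under the second mean are bounded and equicontinuous, uniformly in $\mathbf g$. So $\mathbf m$ may be exchanged with the integral defining $X_T$. Applying $\mathbf m$ to the inequality (\ref{dom}) for $j_{\mathbf g}(A)$ and $j_{\mathbf g}(X)$, we get (\ref{dom}) for $\o^{\otimes n}$.
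\end{proof}

\begin{Thm}\label{homogeneous}
If $\o$ is homogeneous and $\cV$ is not meager, then $\o$ is an equilibrium state.
\end{Thm}
\begin{proof}
Let $\Sigma\subset\br\times[0,\infty)$ be the joint spectrum of $(K,\D)$. The operators associated with $\o^{\otimes n}$ are the generator of $(e^{itK})^{\otimes n}$ and $\D^{\otimes n}$. Their joint spectrum contains $(\sum k_i,\prod d_i)$ whenever all $(k_i,d_i)\in\Sigma$. By Proposition \ref{complete} and Lemma \ref{ineq}, all these points satisfy (\ref{window}), with one and the same $T$.

The joint spectrum of $(K,\log\D)$ on $E\cH$ is symmetric, so its finite sums form a subgroup of $\br^2$. By (\ref{window}) and Lemma \ref{dirichlet}$(i)$ below, there is $\b\in\br$ such that
\begin{equation}\label{corner}
\log\D=-\b K\quad\text{on }E\cH .
\end{equation}
If $E=1$, this is the KMS condition.

Suppose $E\ne1$, and let $k_1$ be any point in the spectrum of $K$ on $(1-E)\cH$. Then $(k_1,0)\in\Sigma$, so $|k_1|>1/T$. If some $(k,d)\in\Sigma$ had $kk_1<0$, Lemma \ref{dirichlet}$(ii)$ would give $n\ge1$ and $l\ge0$ such that the point $(nk_1+lk,0)$ violates (\ref{window}). Thus $K$ has a definite sign, and $|K|\ge1/T$ on $(1-E)\cH$.

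On $E\cH$ the spectrum of $K$ is symmetric, so $KE=0$. By (\ref{corner}), $\D=1$ on $E\cH$, namely $\o$ is a trace on $E\cM E$. We are in case $(b)$.
\end{proof}

\subsubsection{Appendix. Approximate resonances}
\begin{Lemma}\label{dirichlet} Let $\eta>0$.
\begin{itemize}
\item[$(i)$] If a subgroup $\Gamma\subset\br^2$ has bounded intersection with $[-\eta,\eta]\times\br$, then $\Gamma\subset\{(k,-\b k):k\in\br\}$ for some $\b\in\br$.
\item[$(ii)$] If $kk_1<0$, there are integers $n\ge1$, $l\ge0$ with $|nk_1+lk|\le\eta$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $k\ne0$ and $k'\in\br$. By Dirichlet's approximation theorem there are arbitrarily large integers $n$ such that $|nk'-lk|\le\eta$, where $l$ is an integer nearest to $nk'/k$. This gives $(ii)$.

As for $(i)$, if $(0,c)\in\Gamma$ then $c=0$, since all its multiples lie in $\Gamma$. So, unless $\Gamma=\{0\}$, we can fix $(k,c)\in\Gamma$ with $k\neq0$. Given $(k',c')\in\Gamma$, the numbers
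\[
nc'-lc=n\Big(c'-\frac ck\,k'\Big)+\frac ck\,(nk'-lk)
\]
stay bounded for $n,l$ as above. Hence $c'=ck'/k$.
\end{proof}

\subsection{Case where no symmetry is present}
We shall say that $\o$ is {\it ergodic} if $\O$ is separating for $\cM$ and the scalars are the only elements of $\cM$ fixed by $\a$. We can no longer translate observables away from the perturbation $V_0$. We shall instead prove (\ref{dom}) for a corner of the perturbed system, and carry only the spectral information back to $\o$.

\begin{Thm}\label{ergodic}
If $\o$ is ergodic and $\cV$ is not meager, then $\o$ is a KMS state at some $\b\in\br$.
\end{Thm}
\begin{proof}
Take $V_0,\psi$ from Proposition \ref{baire} with $\eps=1/50$, and set $\gamma=\a^{V_0}$. By Lemma \ref{small}, the response form of $\psi$ with respect to $\gamma$ has norm at most $1/25$ for some $T$.

The support $p\in\cM$ of $\psi$ is fixed by $\gamma$. On $\cN=p\cM p$ the flow $\gamma$ commutes with the modular group $\sigma^\psi$. So $\theta_{(t,s)}=\gamma_t\sigma_s^\psi$ is an action of $\br^2$, and it preserves both $\psi$ and $B_T$. By the mean ergodic theorem, the averages of $\theta$ over large squares converge pointwise $\sigma$-weakly to the $\psi$-preserving normal conditional expectation $\cE$ onto the fixed point algebra $\cN^\theta$.

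Apply Theorem \ref{PH} to $B_T$ on $\cN$ and average the inequality over $\theta$. With $\rho=\sum_{i=1}^4\f_i\circ\cE$ we obtain
\begin{equation}\label{rho}
|B_T(A,X)|\le\tfrac1{25}\,\|A\|_\rho\|X\|_\rho,\qquad A,X\in\cN .
\end{equation}
The normal hermitian functional $5\psi-\rho$ takes the value $1$ at $p$. Let $q\ne0$ be the support of the positive part of its restriction to $\cN^\theta$. Then $\rho\le5\psi$ on $q\cN^\theta q$. Both functionals are $\cE$-invariant, so $\rho\le5\psi$ on $q\cM q$ as well.

By (\ref{rho}), the response of the faithful state $\psi_q=\psi(q)^{-1}\psi|_{q\cM q}$ is dominated at time $T$. Since $q$ lies in the centralizer of $\psi$, the modular group of $\psi_q$ is the restriction of $\sigma^\psi$. Lemma \ref{ineq} shows that the spectrum of $\theta$ on $q\cM q$ has bounded intersection with $[-1/T,1/T]\times\br$.

By Lemma \ref{connes} below, this spectrum contains the joint spectrum of $(K,\log\D)$, and the latter is a group. Lemma \ref{dirichlet}$(i)$ gives $\log\D=-\b K$.
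\end{proof}

\subsubsection{Appendix. The joint spectrum under perturbations}
We use the Arveson spectrum of a continuous action of $\br^2$ on a von Neumann algebra, see \cite[Ch.~XI]{Ta}. A point belongs to it if and only if each of its neighborhoods contains the spectrum $\Sp(X)$ of some $X\neq0$. One has $\Sp(X^*)=-\Sp(X)$ and $\Sp(XY)\subset\overline{\Sp(X)+\Sp(Y)}$. In the presence of a faithful normal invariant state, the spectrum of the action is the joint spectrum of its generators in the GNS representation.

The following argument is that of Connes \cite[Sect.~2.2]{C}.

\begin{Lemma}\label{connes}
Let $\o$ be ergodic and let $\Gamma$ be the spectrum of $(t,s)\mapsto\a_t\sigma_s^\o$ on $\cM$. Then $\Gamma$ is a group. If $V\in\gA_{sa}$ and $\chi$ is a normal $\a^V$-invariant state with support $q$, then $\Gamma$ is contained in the spectrum of $(t,s)\mapsto\a^V_t\sigma_s^\chi$ on $q\cM q$.
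\end{Lemma}
\begin{proof}
Let $X,X'\in\cM$ be non-zero. The supremum of the right supports of the $\a_t(X)$ is $\a$-invariant, hence equals $1$. So $\a_t(X)X'\ne0$ for some $t$. Choosing $X,X'$ with small spectra, we get $\Gamma+\Gamma\subset\Gamma$. Also $\Gamma=-\Gamma$.

Let $\cal P$ be the reduction of $\cM\otimes M_2(\mathbb C)$ by the projection $\mathrm{diag}(1,q)$. The flow generated by $\mathrm{diag}(K,K+V)$ preserves $\cal P$ and its faithful normal functional $\o\oplus\chi$, so it commutes with the modular group of the latter. We obtain an action $\Theta$ of $\br^2$ on $\cal P$. It fixes the two diagonal projections and restricts to the given actions on the diagonal corners $\cM$ and $q\cM q$.

Fix $\lambda\in\Gamma$ and a compact neighborhood $U$ of $0$. Choose $X\neq0$ in $\cM$ with $\Sp(X)\subset\lambda+U$, and $Y\ne0$ in the off-diagonal corner $q\cM$ with $\Sp(Y)-\Sp(Y)\subset U$. The supremum of the right supports of the $\Theta_u(Y)$ is an $\a$-invariant projection of $\cM$, hence equals $1$. Therefore
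\[
\Theta_u(Y)\,X\,\Theta_v(Y)^*\neq0
\]
for some $u,v\in\br^2$. This element lies in $q\cM q$ and has spectrum in $\lambda+U+U$. As $U$ is arbitrary, the claim follows.
\end{proof}

\section{Instability of non-equilibrium states}
We now combine the above results and specialize them to concrete systems.

\subsection{A characterization of equilibrium}
\begin{Thm}\label{main}
Let $\o$ be homogeneous or ergodic. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\o$ is an equilibrium state.
\item[$(ii)$] There are $r,C>0$ such that, for every $V\in\gA_{sa}$ with $\|V\|\le r$, $\a^V$ has a normal invariant state $\o_V$ with $\|\o_V-\o\|\le C\|V\|$.
\item[$(iii)$] $\o$ is stable.
\item[$(iv)$] There is $c<2$ such that, for all $V$ in a dense subset of some ball of $\gA_{sa}$, $\a^V$ has an invariant state at distance at most $c$ from $\o$.
\item[$(v)$] The set of $V\in\gA_{sa}$ for which $\a^V$ has a normal invariant state is not meager.
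\end{itemize}
If $\o$ is ergodic, they are equivalent to the KMS condition at some $\b\in\br$.
\end{Thm}
\begin{proof}
$(i)\Rightarrow(ii)$: Let $\o$ be a KMS state. By Araki's theory \cite{A,DJP}, the vector $\O_V=e^{-\b(K+V)/2}\O$ defines an $\a^V$-invariant functional, and $\|\O_V-\O\|\le e^{|\b|\,\|V\|/2}-1$. It suffices to normalize it.

In case $(b)$, $K$ has a definite sign, so $e^{itK}\in\cM$ \cite[Prop.~5.3.19]{BR}. Hence $e^{it(K+V)}\in\cM$. For $\|V\|\le\mu/8$, let $E_V\in\cM$ be the spectral projection of $K+V$ for the interval $(-\mu/2,\mu/2)$. Integrating the resolvent identity over the circle $|z|=\mu/2$ gives $\|E_V-E\|\le4\|V\|/\mu\le1/2$. So there is a unitary $u\in\cM$ with
\[
uEu^*=E_V,\qquad\|u-1\|\le\sqrt2\,\|E_V-E\| .
\]
The state $\o_V=\o(u^*\cdot u)$ has support $E_V$ and is a trace on $E_V\cM E_V$. On this algebra $\a^V$ is inner, so $\o_V$ is invariant. Finally $\|\o_V-\o\|\le2\|u-1\|$.

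$(ii)\Rightarrow(iii)$ and $(ii)\Rightarrow(iv)$ are clear, and $(iii)\Rightarrow(v)$ is Lemma \ref{normal}.

$(iv)\Rightarrow(v)$: Let $V_n\to V$, and let $\psi_n$ be $\a^{V_n}$-invariant with $\|\psi_n-\o\|\le c$. Any weak$^*$ limit point of the $\psi_n$ is $\a^V$-invariant and lies within distance $c$ of $\o$. By Lemma \ref{normal}, $\cV$ thus contains a ball.

$(v)\Rightarrow(i)$, as well as the last assertion, follows from Theorems \ref{homogeneous} and \ref{ergodic}.
\end{proof}

\subsection{Quantum spin systems}
Let $\gA$ be the quasi-local algebra of a quantum spin system on $\mathbb Z^\nu$, and $\a$ the dynamics of a translation invariant interaction of finite range. Let $\o$ be a stationary state which is extremal among translation invariant states. Then $\o$ is homogeneous, so Theorem \ref{main} applies with no further hypothesis on the model.

\begin{Cor}\label{spin}
With $\o$ as above, $\o$ is stable if and only if it is an equilibrium state. If it is not, then:
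\begin{itemize}
\item[$(i)$] for all $V$ in a dense $G_\d$ subset of $\gA_{sa}$, every stationary state of $\a^V$ is disjoint from $\o$;
\item[$(ii)$] for every $\eps>0$ there is a strictly local $V$, with $\|V\|<\eps$, such that every stationary state of $\a^V$ has distance greater than $2-\eps$ from $\o$.
\end{itemize}
\end{Cor}
\begin{proof}
The first statement and $(i)$ follow from Theorem \ref{main} and Lemma \ref{normal}. As strictly local observables are dense, the failure of $(ii)$ would give condition $(iv)$ of Theorem \ref{main}.
\end{proof}

The corollary covers the non-thermal generalized Gibbs states and current carrying steady states of integrable chains, whenever they are ergodic under translations. At zero temperature it gives a converse to the perturbation theory of isolated eigenvalues.

\begin{Cor}
Let $\o$ be a pure, translation invariant ground state without spectral gap. For all $V$ in a dense $G_\d$ subset of $\gA_{sa}$, the operator $K+V$ has no eigenvalue.
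\end{Cor}
\begin{proof}
As $\o$ is pure and gapless, it is not an equilibrium state in our sense. An eigenvector of $K+V$ would define a normal $\a^V$-invariant state.
\end{proof}

\begin{rem}\label{example}
In (\ref{stable}) one cannot restrict to strictly local $V$. Consider non-interacting three-level atoms on $\mathbb Z$, with one-site Hamiltonian $\mathrm{diag}(0,1,\sqrt2)$. Let $\o$ be the product state with one-site density $\rho=\frac14\mathrm{diag}(2,1,1)$. This state is homogeneous, and it is not an equilibrium state.

In a finite region $\Lambda$, the energy $n_1+\sqrt2\,n_2$ determines the occupation numbers $n_1,n_2$. Hence $\rho^{\otimes\Lambda}=F(H_\Lambda)$, where $H_\Lambda$ is the local Hamiltonian and $F$ is a continuous function, constant near each eigenvalue. If $V$ is supported in $\Lambda$ and $\lambda$ is small, $F(H_\Lambda+\lambda V)$ is a density matrix. Its product with $\o$ outside $\Lambda$ is $\a^{\lambda V}$-invariant and tends to $\o$ in norm.

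Thus $\o$ is stable under each single local perturbation. The admissible range of $\lambda$ shrinks as $\Lambda$ grows, in accordance with Corollary \ref{spin}$(ii)$.
\end{rem}

\subsection{Coupled reservoirs}
The ergodic case gives a form of the zeroth law of thermodynamics. Let $(\gA_i,\a^{(i)},\o_i)$, $i=1,2$, be systems in KMS states at inverse temperatures $\b_i$, as in Ruelle's setting \cite{R}. Assume that $\dim\cH_i>1$ and that the generator $K_i$ has no eigenvectors other than the multiples of $\O_i$. Let $\gA$ be the minimal tensor product, with the product dynamics $\a$.

\begin{Cor}
If $\b_1\ne\b_2$, then for all couplings $V$ in a dense $G_\d$ subset of $\gA_{sa}$, every stationary state of $\a^V$ is disjoint from $\o_1\otimes\o_2$.
\end{Cor}
\begin{proof}
The vector $\O_1\otimes\O_2$ is separating and spans the kernel of $K=K_1\otimes1+1\otimes K_2$. So $\o_1\otimes\o_2$ is ergodic. Its modular operator is $e^{-\b_1K_1}\otimes e^{-\b_2K_2}$. Since $K_1,K_2\neq0$, this equals $e^{-\b K}$ only if $\b_1=\b=\b_2$. Apply Theorem \ref{ergodic} and Lemma \ref{normal}.
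\end{proof}

For free reservoirs and specific couplings satisfying a Fermi golden rule condition, the absence of normal stationary states was proved by spectral methods in \cite{JP,MMS}. The corollary does not identify the couplings, but it holds for interacting reservoirs too.

\section{Conclusion}
For homogeneous phases, and for ergodic states with a separating vector, dynamical stability is equivalent to equilibrium. The role played in earlier derivations by the integrability of commutators is taken over by the completeness of the space of perturbations, which makes the response uniformly small.

Remark \ref{example} shows that some uniformity is needed in general, but the system considered there has pure point spectrum. We do not know whether stability under each strictly local perturbation separately is sufficient when the state is also mixing in time.

\end{document}
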